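\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\un}{\mathbf{1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rep}{\operatorname{\bf Rep}}
\newcommand{\iso}{\xrightarrow{\sim}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
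\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Separation of variables in tensor categories]{Separation of variables in rigid abelian tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove two structure theorems for connected rigid abelian $\otimes$-categories in characteristic $0$, with no hypothesis of growth, finite length or semi-simplicity. Such a category has an exact and faithful lax fibre functor, whose values on tensor products are freely generated by indecomposable tensors. Moreover, every tensor product has a canonical filtration which separates a free Schur-finite factor from a factor without Schur-finite subobjects. We deduce gaps in the growth of invariants, and a criterion for the existence of a fibre functor to a product of Deligne's categories $\Rep(\GL_t)$.
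\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $T(\sC)$ be the universal rigid abelian $\otimes$-category attached to a rigid additive one \cite{BVK}. Kahn \cite{K} decomposes $T(\sC)$ into connected categories, indexed by the spectrum of its centre. He determines them in two cases: when $\sC$ is Schur-finite, by means of the theorems of Deligne \cite{D1} and O'Sullivan \cite{OS}, and when $\sC$ is free on one object, by means of \cite{EHS}. To go further one needs to know what a general connected category looks like. Many examples which are not Schur-finite are now available \cite{D2,HS}, and familiar statements fail for them \cite{CSh,CSn}. The aim of this paper is to give structure theorems which hold for all of them.

The terminology is that of \cite{K}, with the following conventions.
\begin{itemize}
\item $\sA$ is an essentially small, $\Q$-linear, rigid abelian $\otimes$-category. It is \emph{connected}: $\End(\un)$ is a field $k$.
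\item $\sA_s$ is the full subcategory of Schur-finite objects. For $H\in\Ind\sA$, $H_s$ is the sum of the images of all morphisms from objects of $\sA_s$ to $H$. We call $H$ \emph{Schur-free} if $H_s=0$.
\item For a finite family $(M_i)_{i\in I}$ in $\sA$ and $B\subseteq I$, we put $M_B=\bigotimes_{i\in B}M_i$.
\item $\ell(M)$ is the length of $M$.
\end{itemize}

Here is what we prove.

\subsection{A lax fibre functor} (Theorems \ref{t1} and \ref{t2}.) There are a field $K\supseteq k$ and an exact, faithful, lax symmetric monoidal functor $\omega$ from $\sA$ to super vector spaces over $K$, possibly of infinite dimension, such that
\[\omega(M_I)\simeq\bigoplus_{\pi}\bigotimes_{B\in\pi}Q(B)\]
for every finite family. Here $\pi$ runs through the partitions of $I$, and $Q(B)$ is the space of indecomposable tensors in $\omega(M_B)$. On $\sA_s$, $\omega$ is an ordinary super fibre functor. So this contains Deligne's existence theorem, in the form recalled in \cite[\S 7]{K}.

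\subsection{Separation of variables} (Theorem \ref{t3}; this is the main result.) There are canonical objects $P(B)\in\Ind\sA_s$ and Schur-free quotients $H(B)$ of $M_B$ such that $M_I$ has a filtration with graded pieces
\[\bigotimes_{B\in\pi}P(B)\otimes H(C).\]
There is exactly one piece for each subset $C\subseteq I$ and each partition $\pi$ of $I-C$.

For a symmetric algebra this reads as follows (Corollary \ref{c1}). Divide $\Sym M$ by its Schur-finite part in degree $1$, then divide the quotient by its Schur-finite part in degree $2$, and so on. If $P$ is the sum of these parts and $H$ is the final quotient, then
\[\operatorname{gr}\Sym M\simeq\Sym P\otimes H.\]

\subsection{Growth} (Corollary \ref{c2}.) If $\ell(M^{\otimes n})^{1/n}=o(n^{1-1/d})$ for some integer $d\ge2$, then $\dim\Hom(\un,M^{\otimes n})\le c^n(n!)^{1-1/(d-1)}$ for some $c$.

\subsection{Deligne's categories as targets} (Theorem \ref{t4}.) Suppose that $\sA$ is generated by $X$ and that $\ell((X\oplus X^\vee)^{\otimes n})^{1/n}=o(n^{2/3})$. Under two further conditions on the composition factors of $X$, there is an exact $\otimes$-functor from $\sA$ to the $\Z/2$-graded objects in a product of semi-simple categories $\Rep(\GL_{t})$.
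\bigskip

These results do not compute $T(\sC)$ in general, and they do not settle the questions on motives behind \cite{K}. They give no information on the composition factors of $H(B)$. This accounts for condition (ii) in Theorem \ref{t4}; I do not know whether it, or condition (iii), can be dropped.

Several ideas are borrowed. Adjoining even and odd vectors is the method of \cite[\S 2]{D1}, and passing to fractions is that of \cite{OS}. The proof of Theorem \ref{t2} is a multilinear form of the argument with derivations by which Erman, Sam and Snowden \cite{ESS} reproved the theorem of Ananyan and Hochster \cite{AH}; see also \cite{BDES}. Proposition \ref{p1} is in the spirit of the results of Bergman and Lenstra on almost invariant subspaces \cite{BL}. The models for Theorem \ref{t3} are Kostant's separation of variables \cite{Ko} and the filtration of tensors by traces for the infinite classical groups \cite{SS}.

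\section{The Schur-finite part}

We collect some standard facts. The tensor product of $\sA$ is exact, and the tensor product of two nonzero morphisms of $\sA$ is nonzero \cite[\S 4]{K}. The subcategory $\sA_s$ is a Serre subcategory, stable under tensor products and duals \cite[1.13, 1.18, 1.19]{D1}. A subobject in $\Ind\sA$ of an object of $\sA$ is a filtered union of subobjects belonging to $\sA$.

\begin{lemma}\label{l1}
a) For $H\in\Ind\sA$, $H_s$ belongs to $\Ind\sA_s$ and $H/H_s$ is Schur-free.\\
b) An extension of Schur-free objects is Schur-free. If $H$ is Schur-free and $P\in\Ind\sA_s$, then $P\otimes H$ is Schur-free.
\end{lemma}

\begin{proof}
a) The ind-completion of a Serre subcategory is a localising subcategory \cite[\S 2]{Kr}.

b) The first point is clear. If $P=\varinjlim P_\alpha$ with $P_\alpha\in\sA_s$, and $N\in\sA_s$, then $\Hom(N,P\otimes H)=\varinjlim\Hom(N\otimes P_\alpha^\vee,H)=0$.
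\end{proof}

The category of $\Z/2$-graded objects of $\sA$, with the Koszul rule, contains $\sA$ as a full subcategory closed under subquotients. In Sections \ref{s3}--\ref{s5} we may therefore replace $\sA$ by this category. We write $\Pi$ for the odd unit. All linear algebra will be $\Z/2$-graded, and the Koszul signs are understood.

\section{Generic vectors}\label{s3}

\subsection{Covariants} Choose a family $(N_j)_{j\in J}$ of objects of $\sA$ in which every isomorphism class occurs infinitely often, and put
\[S=\Sym\Big(\bigoplus_{j\in J}N_j^\vee\Big),\qquad\Gamma(M)=\Hom(\un,M\otimes S)\oplus\Hom(\Pi,M\otimes S).\]
A homogeneous element of $\Gamma(M)$ is called a \emph{covariant}. Covariants can be tensored and contracted. Indeed, the even ones are the morphisms with source $\un$ in the rigid $\otimes$-category $\sA[S]$ whose morphisms from $N$ to $M$ are $\Hom(N,M\otimes S)$.

The tautological covariant $x_j\in\Gamma(N_j)$ is called an \emph{even variable} of $N_j$. An even variable of $\Pi\otimes N$ is also viewed as an \emph{odd variable} of $N$. A covariant $c$ involves only finitely many variables. If $x\in\Gamma(N)$ is their direct sum, we have a unique expansion
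\begin{equation}\label{eq1}
c=\sum_d\phi_d(x^{\otimes d}),
\end{equation}
where the $\phi_d:N^{\otimes d}\to M$ are symmetric morphisms of $\sA$, of the same parity as $c$. (An odd morphism to $M$ is a morphism to $\Pi\otimes M$.)

We call $c$ \emph{nilpotent} if $c^{\otimes m}=0$ for some $m$. This property is preserved by sums, by contractions, and by tensoring with any covariant \cite[7.4]{AK}.

\begin{lemma}\label{l2}
If $c\otimes c'=0$ and $c\ne0$, then $c'$ is nilpotent. In particular, the product of two non-nilpotent covariants is non-nilpotent.
\end{lemma}

\begin{proof}
Let $x$ be the variables involved, and let $x'$ be a disjoint copy of them. Substitute $x+t(x'-x)$ for $x$ in $c$ and $c'$, with $t\in\Q$. We get polynomials $f(t)=\sum f_it^i$ and $g(t)=\sum g_it^i$ with $f\otimes g=0$. Tensoring the coefficient of $t^i$ with $g_0^{\otimes i}$, we find by induction that $f_i\otimes g_0^{\otimes(i+1)}=0$. Hence, for large $m$,
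\[c(x')\otimes c'(x)^{\otimes m}=f(1)\otimes g_0^{\otimes m}=0.\]
The two factors involve disjoint variables, so the left hand side is a tensor product of two morphisms of $\sA$. The first is nonzero, so the second vanishes.
\end{proof}

\begin{lemma}\label{l3}
Let $c\in\Gamma(N^\vee\otimes M)$ be non-nilpotent. Let $y^+$ and $y^-$ be an even and an odd variable of $N$ which do not occur in $c$. Then one of $c(y^+),c(y^-)\in\Gamma(M)$ is non-nilpotent.
\end{lemma}

\begin{proof}
We may assume $c$ even, and view it as a morphism $N\to M$ of $\sA[S]$. Suppose that $c(y^+)^{\otimes a}=0$ and $c(y^-)^{\otimes b}=0$. This means that $c^{\otimes a}$ kills the symmetriser of $\fS_a$ and that $c^{\otimes b}$ kills the antisymmetriser of $\fS_b$. Let $n=ab$. The $\sigma\in\Q[\fS_n]$ such that $c^{\otimes n}\circ\sigma=0$ form a two-sided ideal which contains these two elements. Every Young diagram of size $n$ has a row of length $\ge a$ or a column of length $\ge b$. So this ideal contains $1$, and $c^{\otimes n}=0$.
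\end{proof}

\subsection{The functor $\omega$} Let $\bar\Gamma(M)$ be the quotient of $\Gamma(M)$ by the span of the nilpotent covariants. An odd element of $\Gamma(\un)$ has square $0$. By Lemma \ref{l2}, $\bar\Gamma(\un)$ is therefore a purely even domain, and each $\bar\Gamma(M)$ is torsion-free over it.

\begin{defn}
Let $K$ be the field of fractions of $\bar\Gamma(\un)$. We set
\[\omega(M)=K\otimes_{\bar\Gamma(\un)}\bar\Gamma(M).\]
The elements of $\omega(M)$ are the \emph{vectors} of $M$.
\end{defn}

The functor $\omega$ is lax symmetric monoidal, and $\omega(\un)=K$. A covariant has class $0$ in $\omega(M)$ if and only if it is nilpotent.

\begin{thm}\label{t1}
a) If $c\in\omega(N^\vee\otimes M)$ is nonzero, there is a homogeneous $w\in\omega(N)$ such that $c(w)\ne0$.\\
b) The functor $\omega$ is exact and faithful.\\
c) If $N\in\sA_s$, then $\omega(N)$ is finite-dimensional and
\[\omega(N)\otimes\omega(M)\iso\omega(N\otimes M)\]
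for all $M\in\sA$.
\end{thm}

\begin{proof}
a) follows from Lemma \ref{l3}.

b) A nonzero morphism of $\sA$ is non-nilpotent, so a) gives faithfulness. Tensor powers of a monomorphism are monomorphisms, so $\omega$ preserves monomorphisms.

Let $p:M\to M''$ be an epimorphism, and let $c\in\Gamma(M'')$. We may assume $c$ even. Let $L\in\sA$ be the image of the adjoint morphism $M''^\vee\to S$, and let $D$ be the fibre product of
\[M\otimes L\to M''\otimes L\xleftarrow{c}\un.\]
An even variable of $D$ has images $s\in\Gamma(\un)$ and $\tilde c\in\Gamma(M)$, the latter by means of the product $L\otimes S\to S$. They satisfy $p(\tilde c)=sc$. Since $D\to\un$ is nonzero, $s$ is non-nilpotent. Thus $\omega(p)$ is surjective.

If $c^{\otimes m}=0$, then $L^m=0$ in $S$, hence $\tilde c^{\otimes m}=0$. Suppose now that $c=p(e)$ is nilpotent. Then $se-\tilde c$ belongs to $\Gamma(\Ker p)$ and has the same class as $se$. This proves exactness in the middle.

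c) Let $\sA[K]$ be the rigid $\otimes$-category whose morphisms from $N$ to $M$ are the even elements of $\omega(N^\vee\otimes M)$. Let $U\subseteq\omega(N)$ be a subspace of dimension $(a|b)$. By a), the vectors of $N^\vee$ separate the elements of $U$. So a basis of $U$ defines a split monomorphism $\un^a\oplus\Pi^b\to N$ in $\sA[K]$. A Schur functor which kills $N$ kills $\un^a\oplus\Pi^b$, and this bounds $a$ and $b$. We may therefore take $U=\omega(N)$. The complementary projector then kills all vectors, so it is $0$ by a). Hence $N\simeq\un^a\oplus\Pi^b$ in $\sA[K]$, which implies c).
\end{proof}

\subsection{Monomials}\label{s3.3} Fix a finite family $(M_i)_{i\in I}$, and put $E(B)=\omega(M_B)$. For $B\ne\emptyset$, the space of \emph{decomposable} vectors is
\[D(B)=\sum_{\emptyset\ne B'\subsetneq B}E(B')\cdot E(B-B')\subseteq E(B).\]

\begin{thm}\label{t2}
For each nonempty $B\subseteq I$, choose a graded complement $Q(B)$ of $D(B)$ in $E(B)$. Then multiplication is an isomorphism
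\[\bigoplus_{\pi}\bigotimes_{B\in\pi}Q(B)\iso E(I),\]
where $\pi$ runs through the partitions of $I$.
\end{thm}

Given homogeneous bases of the $Q(B)$, the resulting basis elements of the left hand side are called \emph{monomials}. Their \emph{blocks} are the elements of $\pi$.

\begin{proof}
We argue by induction on $|I|$. Surjectivity is clear. Let $r\ne0$ be in the kernel. Its component in $Q(I)$ is $0$, since the other components map to $D(I)$. Let $B$ be maximal for inclusion among the blocks which occur in $r$; thus $B\ne I$. Write
\[r=\sum_aq_a\otimes u_a+r',\]
where the $q_a$ are distinct basis elements of $Q(B)$, the $u_a\in E(I-B)$ are nonzero, and no block of $r'$ contains $B$.

Choose $i\notin B$. By Theorem \ref{t1} a), there is $w\in\omega(M_i^\vee)$ with $u_1(w)\ne0$. Contract the image of $r$ with $w$, and expand the result in monomials of $E(I-\{i\})$. Expanding a product of vectors only refines the underlying partition. So $r'$ contributes no monomial having $B$ as a block, and the sum of such monomials is $\sum\pm q_a\otimes u_a(w)\ne0$. This is a contradiction.
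\end{proof}

\section{Descent}

Most vectors have no meaning in $\sA$. In this section we give a criterion for a vector to come from a Schur-finite subobject. We extend $\omega$ to $\Ind\sA$ by filtered colimits. It remains exact, and the isomorphism of Theorem \ref{t1} c) holds for $N\in\Ind\sA_s$.

\begin{lemma}\label{l4}
Let $\phi:N_1\otimes\dots\otimes N_d\to H$ be a morphism, with $N_i\in\sA$ and $H\in\Ind\sA$. Let $U\subseteq\omega(H)$ be the span of the $\phi(w_1\otimes\dots\otimes w_d)$ for $w_i\in\omega(N_i)$.\\
a) If $U=0$, then $\phi=0$. In particular, $\omega$ is faithful on $\Ind\sA$.\\
b) If $U$ is finite-dimensional, then $\phi$ factors through $H_s$.
\end{lemma}

\begin{proof}
Write $H=\varinjlim H_\alpha$ with $H_\alpha\in\sA$. For large $\alpha$, $\phi$ comes from compatible morphisms $\phi_\alpha$ to $H_\alpha$.

a) Take distinct variables $y_i^\pm$ of the $N_i$. The $2^d$ vectors $\phi_\alpha(y_1^\pm\otimes\dots\otimes y_d^\pm)$ vanish for large $\alpha$. Applying Lemma \ref{l3} $d$ times, we get $\phi_\alpha=0$.

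b) Choose a nonzero central idempotent $e\in\Q[\fS_n]$ which kills $U^{\otimes n}$. By a), $e\circ\phi^{\otimes n}=0$. Hence $e\circ\phi_\alpha^{\otimes n}=0$ for large $\alpha$, and the image of $\phi_\alpha$ is Schur-finite.
\end{proof}

\begin{defn}
Let $\Lambda$ be a finite-dimensional local supercommutative $K$-algebra with residue field $K$. A \emph{deformation} over $\Lambda$ is a family $v=(v_j)_{j\in J}$ of even elements $v_j\in\Lambda\otimes\omega(N_j)$ which reduce to the classes of the $x_j$.
\end{defn}

Substituting $v$ for $x$ in \eqref{eq1} defines $c(v)\in\Lambda\otimes\omega(M)$ for any covariant $c\in\Gamma(M)$. This element reduces to the class of $c$. The operation commutes with tensor products, with the morphisms of $\sA$, and with passage to a quotient of $\Lambda$. Note that $c(v)$ may be nonzero when $c$ is nilpotent. This is why the next statement involves an equation $\nu$.

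\begin{prop}\label{p1}
Let $p:M\to H$ be a morphism, with $M\in\sA$ and $H$ Schur-free. Let $u\in\Gamma(M)$ be a covariant, $\nu\in\Gamma(L)$ a nilpotent covariant, and $U\subseteq\omega(H)$ a finite-dimensional subspace. Suppose that
\[\nu(v)=0\ \Rightarrow\ p(u(v))\in\Lambda\otimes U\]
for every $\Lambda$ and every deformation $v$ over $\Lambda$. Then $p(u)=0$ in $\omega(H)$.
\end{prop}

\begin{proof}
We first get rid of $\nu$. Let $m\ge0$ be maximal such that $\nu^{\otimes m}\ne0$. Contract $\nu^{\otimes m}$ with a new even variable of $(L^{\otimes m})^\vee$. We get a covariant $\theta\in\Gamma(\un)$ with $\theta\ne0$ and $\theta\nu=0$.

Let $v$ be any deformation, and let $\mathfrak b\subseteq\Lambda$ be the ideal generated by the coordinates of $\nu(v)$. It is a proper ideal because $\nu$ is nilpotent, and it is killed by $\theta(v)$. The hypothesis, applied over $\Lambda/\mathfrak b$, gives $p(u(v))\in\Lambda\otimes U+\mathfrak b\otimes\omega(H)$. Hence
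\begin{equation}\label{eq2}
p((\theta u)(v))\in\Lambda\otimes U\quad\text{for all deformations }v.
\end{equation}

Write $\theta u=\sum\phi_d(x^{\otimes d})$ as in \eqref{eq1}, and let $w_1,\dots,w_e\in\omega(N)$ be homogeneous. Take for $\Lambda$ the algebra generated by $t_1,\dots,t_e$, where $t_i^2=0$ and $t_i$ has the parity of $w_i$. Take $v=x+\sum t_iw_i$. The coefficient of $t_1\cdots t_e$ in \eqref{eq2} gives
\[\sum_{d\ge e}\frac{d!}{(d-e)!}\,p\phi_d(w_1\otimes\dots\otimes w_e\otimes x^{\otimes(d-e)})\in U.\]
By descending induction on $e$, we get $p\phi_e(w_1\otimes\dots\otimes w_e)\in U$ for all $e$ and all $w_i$. Since $H$ is Schur-free, Lemma \ref{l4} b) shows that all $p\phi_e$ vanish.

Thus $p$ factors through a morphism $p':M\to H'$ of $\sA$ which kills all the $\phi_e$. This means that $\theta\,p'(u)=0$ in $\Gamma(H')$. By Lemma \ref{l2}, $p'(u)$ is nilpotent.
\end{proof}

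\section{Separation of variables}\label{s5}

\subsection{The filtration} Let $(M_i)_{i\in I}$ be any finite family of objects of $\sA$.

\begin{defn}\label{d1}
For nonempty $B\subseteq I$, we define subobjects $W^-(B)\subseteq W(B)\subseteq M_B$ in $\Ind\sA$, by induction on $|B|$:
\[W^-(B)=\sum_{\emptyset\ne B'\subsetneq B}W(B')\otimes M_{B-B'},\qquad W(B)/W^-(B)=(M_B/W^-(B))_s.\]
We set $P(B)=W(B)/W^-(B)$, $H(B)=M_B/W(B)$, and $H(\emptyset)=\un$.
\end{defn}

By Lemma \ref{l1}, $P(B)\in\Ind\sA_s$, and $H(B)$ is Schur-free for $B\ne\emptyset$. If the objects of $\sA$ have finite length, all these objects belong to $\sA$.

A \emph{partial partition} of $I$ is a set $\pi$ of disjoint nonempty subsets of $I$. We write $C(\pi)$ for the complement of their union, and put
\[W_\pi=\bigotimes_{B\in\pi}W(B)\otimes M_{C(\pi)}\subseteq M_I,\qquad w(\pi)=\sum_{B\in\pi}\frac1{|B|}.\]

\begin{thm}\label{t3}
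Number the partial partitions $\pi_1,\dots,\pi_r$ of $I$ so that $w(\pi_j)$ is non-increasing, and let $F_j=\sum_{i\le j}W_{\pi_i}$. Then $F_r=M_I$, and the natural projection of $W_{\pi_j}$ induces an isomorphism
\[F_j/F_{j-1}\iso\bigotimes_{B\in\pi_j}P(B)\otimes H(C(\pi_j)).\]
\end{thm}

The main step is to show that the vectors of $P(B)$ are indecomposable. We keep the notation of \S \ref{s3.3}.

\begin{prop}\label{p2}
For every nonempty $B\subseteq I$,
\[\omega(W(B))\cap D(B)=\omega(W^-(B)).\]
\end{prop}

\begin{proof}
For each $B$, choose a graded complement $Q_s(B)$ of $\omega(W^-(B))$ in $\omega(W(B))$. For $B\subseteq C\subseteq I$, we have
\begin{equation}\label{eq3}
\omega(W(B)\otimes M_{C-B})=\sum_{\emptyset\ne B'\subseteq B}Q_s(B')\cdot E(C-B').
\end{equation}
This follows by induction on $|B|$ from the exactness of $\omega$ and from the isomorphism $\omega(P(B))\otimes E(C-B)\iso\omega(P(B)\otimes M_{C-B})$. In particular, $\omega(W^-(B))\subseteq D(B)$.

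For the other inclusion, we may assume by induction that $B=I$ and that the proposition holds for all proper subsets $B$. For such a subset $Q_s(B)\cap D(B)=0$, so we may choose the complement in Theorem \ref{t2} of the form
\[Q(B)=Q_s(B)\oplus Q_h(B).\]
We use bases adapted to these decompositions, and call the basis elements of $Q_s(B)$ \emph{special}. By \eqref{eq3}, $\omega(W^-(I))$ is spanned by the monomials which have a special factor. So is $\omega(W(C))$ for $C\subsetneq I$.

Suppose that the inclusion fails. Then $\omega(W(I))$ contains a homogeneous $f\ne0$ whose monomials have at least two blocks and no special factor. Let $B$ be maximal among these blocks, and write
\begin{equation}\label{eq4}
f=\sum_aq_au_a+f'.
\end{equation}
Here the $q_a$ are distinct basis elements of $Q_h(B)$, the $u_a\in E(I-B)$ are nonzero, and no block of $f'$ contains $B$. Let $p:M_{I-B}\to H(I-B)$ be the projection. Since the monomials of $u_a$ have no special factor, $p(u_a)\ne0$. We shall contradict this by means of Proposition \ref{p1}.

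Define a linear map
\[\Delta:E(I)\to Q_h(B)\otimes\omega(H(I-B))\]
as follows. It sends a monomial $qu$ with $q\in Q_h(B)$ to $q\otimes p(u)$, and it kills all other monomials. It vanishes on $\omega(W^-(I))$. Choose a subobject $N\subseteq W(I)$ with $N\in\sA$ and $f\in\omega(N)$. The morphism $N\to P(I)$ factors through an object of $\sA_s$. By Theorem \ref{t1} c), there is therefore a finite-dimensional subspace $U$ such that
\[\Delta(\omega(N))\subseteq Q_h(B)\otimes U.\]

After rescaling $f$ and the bases, we may assume that all coefficients and all basis elements occurring in $f$ are classes of covariants. Choose such covariants. Substituting them in the expansions of $q_a$, $u_a$ and $f$, we get covariants $\tilde q_a$, $\tilde u_a$ and $\tilde f$ which lift \eqref{eq4}. The image $\nu$ of $\tilde f$ in $\Gamma(M_I/N)$ is nilpotent, since $f\in\omega(N)$.

Let $v$ be a deformation over $\Lambda$ with $\nu(v)=0$. Then $\tilde f(v)\in\Lambda\otimes\omega(N)$, hence
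\[\Delta(\tilde f(v))\in\Lambda\otimes Q_h(B)\otimes U.\]
Each monomial of $f$ gives a term of $\tilde f(v)$ which is still a product over the same partition. Its expansion in monomials only refines this partition. So $\Delta$ kills the terms which come from $f'$, and
\[\Delta(\tilde f(v))=\sum_a[\tilde q_a(v)]\otimes_\Lambda p(\tilde u_a(v)),\]
where $[\ ]$ is the projection $E(B)\to Q_h(B)$. The $[\tilde q_a(v)]$ reduce to the $q_a$, so they are part of a basis of the $\Lambda$-module $\Lambda\otimes Q_h(B)$. It follows that $p(\tilde u_a(v))\in\Lambda\otimes U$ for every $a$.

Since $B\ne I$, the object $H(I-B)$ is Schur-free. Proposition \ref{p1} now gives $p(u_a)=0$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For partial partitions, write $\sigma\ge\pi$ if every element of $\pi$ contains an element of $\sigma$. This is a partial order. If $\sigma>\pi$, then $W_\sigma\subseteq W_\pi$ and $w(\sigma)>w(\pi)$.

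The kernel of $W_\pi\to\bigotimes_{B\in\pi}P(B)\otimes H(C(\pi))$ is a sum of objects $W_{\pi'}$. Here $\pi'$ is obtained from $\pi$ either by replacing one element with a proper nonempty subset, or by adjoining $C(\pi)$ if it is nonempty. Every $\sigma>\pi$ satisfies $\sigma\ge\pi'$ for some such $\pi'$. So this kernel is $\sum_{\sigma>\pi}W_\sigma$, and we have to prove that
\begin{equation}\label{eq5}
W_{\pi_j}\cap F_{j-1}=\sum_{\sigma>\pi_j}W_\sigma.
\end{equation}

By Proposition \ref{p2}, we may take $Q(B)=Q_s(B)\oplus Q_h(B)$ for all $B$, including $I$. Define the \emph{type} of a monomial to be the partial partition formed by the blocks of its special factors. We have $W_\pi=\bigcap_{B\in\pi}W(B)\otimes M_{I-B}$. By \eqref{eq3} and Theorem \ref{t2}, the monomials of type $\ge\pi$ therefore form a basis of $\omega(W_\pi)$. For $i<j$ we cannot have $\pi_j\ge\pi_i$. So $\omega$ takes both sides of \eqref{eq5} to the span of the monomials of type $>\pi_j$. Since $\omega$ is exact and faithful on $\Ind\sA$, \eqref{eq5} follows.
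\end{proof}

\begin{ex}
The invariants themselves need not be freely generated, so the quotients in Definition \ref{d1} cannot be avoided. Let $\sA$ be an ultraproduct of the categories of representations of the affine groups $\GL(V)\ltimes V$, with $\dim V\to\infty$. Let $M$ be given by the affine functions on $V$. It is a non-split extension of $V^\vee$ by $\un=ke$. The morphism $\delta:V^\vee\to\Lambda^2M$, $x\mapsto e\wedge x$, is an invariant of $M\otimes M\otimes V$. It is not a sum of products of invariants, and yet it satisfies the relation $e\wedge\delta=0$. In Theorem \ref{t3}, $\delta$ is expressed through $e$ and the invariant of $(M/\un)\otimes V$.
\end{ex}

\subsection{Symmetric algebras and growth} We now take all the $M_i$ equal to one object $M$, and write $P(n)$ for $P(\{1,\dots,n\})$.

Define homogeneous ideals $0=\mathfrak a_0\subseteq\mathfrak a_1\subseteq\cdots$ of $\Sym M$ as follows. Let $P_n$ be the Schur-finite part of the component of degree $n$ of $\Sym M/\mathfrak a_{n-1}$, and let $\mathfrak a_n/\mathfrak a_{n-1}$ be the ideal generated by $P_n$.

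\begin{cor}\label{c1}
The algebra $\Sym M$ has a canonical filtration, finite in each degree, such that
\[\operatorname{gr}\Sym M\simeq\Sym\Big(\bigoplus_{n\ge1}P_n\Big)\otimes\Big(\Sym M\Big/\bigcup_n\mathfrak a_n\Big).\]
\end{cor}

\begin{proof}
Filter $M^{\otimes n}$ by the $\sum_{w(\pi)\ge w}W_\pi$, for $w\in\Q$. This filtration is $\fS_n$-stable. By Theorem \ref{t3}, its graded piece of index $w$ is the direct sum of the $\bigotimes_{B\in\pi}P(B)\otimes H(C(\pi))$ with $w(\pi)=w$. Now take coinvariants under $\fS_n$. This operation is exact and commutes with $(\ )_s$. By induction on $n$, it takes $W^-(\{1,\dots,n\})$ to the component of degree $n$ of $\mathfrak a_{n-1}$, and $P(n)$ to $P_n$.
\end{proof}

For $N\in\sA_s$, let $|N|$ be the total dimension of $\omega(N)$.

\begin{cor}\label{c2}
Suppose that all $M^{\otimes n}$ have finite length. Define integers $a_n$ by
\[\sum_{n\ge0}a_n\frac{t^n}{n!}=\exp\Big(\sum_{n\ge1}|P(n)|\frac{t^n}{n!}\Big).\]
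a) We have
\[\dim\Hom(\un,M^{\otimes n})\le|(M^{\otimes n})_s|\le a_n\le\sum_L[M^{\otimes n}:L]\,|L|,\]
where $L$ runs through the simple objects of $\sA_s$.\\
b) Let $d\ge2$. If $\ell(M^{\otimes n})^{1/n}=o(n^{1-1/d})$, then $P(e)=0$ for all $e\ge d$, and $a_n\le c^n(n!)^{1-1/(d-1)}$ for some $c$.
\end{cor}

\begin{proof}
a) In Theorem \ref{t3}, the pieces with $C(\pi)=\emptyset$ are Schur-finite, and their dimensions add up to $a_n$. The other pieces are Schur-free by Lemma \ref{l1} b).

b) Suppose that $P(e)\ne0$, and let $n=em$. Each partition into blocks of size $e$ gives a nonzero piece. Hence
\[\ell(M^{\otimes n})\ge\frac{n!}{(e!)^m\,m!}\ge(\varepsilon n^{1-1/e})^n\]
for some $\varepsilon>0$, which forces $e<d$. So only partitions with at least $n/(d-1)$ blocks contribute to $a_n$, each by an amount at most exponential in $n$. The bound follows, since there are at most $2^nn!/j!$ partitions with $j$ blocks.
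\end{proof}

\section{Fibre functors to Deligne's categories}

\subsection{Statement} Let $\bar K$ be algebraically closed of characteristic $0$, and let $t_1,\dots,t_r\in\bar K-\Z$. Let $\sD(t_1,\dots,t_r)$ be the category of $\Z/2$-graded objects in $\Rep(\GL_{t_1})\boxtimes\dots\boxtimes\Rep(\GL_{t_r})$. It is abelian semi-simple \cite[Th. 10.5]{D2}. Its tautological objects $V_i$ are simple and not Schur-finite. An object is \emph{linear} if it is a direct sum of copies of $\un$, the $V_i$, the $V_i^\vee$ and their parity shifts.

In this section, $\sA$ is generated by an object $X$ under direct sums, tensor products, duals and subquotients, and its objects have finite length. Let $Y$ be the direct sum of the composition factors of $X\oplus X^\vee$. Let $\sA'\subseteq\sA$ be the subcategory generated by $Y$ in the same sense.

\begin{thm}\label{t4}
Suppose that
\begin{enumerate}
\item[(i)] $\ell((X\oplus X^\vee)^{\otimes n})^{1/n}=o(n^{2/3})$;
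\item[(ii)] every object of $\sA'$ is a quotient of a direct sum of objects $N\otimes Y^{\otimes n}$ with $N\in\sA'_s$;
\item[(iii)] every object of $\sA'_s$ is the direct sum of an even and an odd object in the sense of Kimura.
\end{enumerate}
Then there is an exact $\otimes$-functor $\sA\to\sD(t_1,\dots,t_r)$ which sends $X$ to a linear object, for a suitable extension $\bar K$ of $k$ and suitable $t_i$. In particular, $\ell((X\oplus X^\vee)^{\otimes n})\le c^n\sqrt{n!}$ for some $c$.
\end{thm}

Conditions (ii) and (iii) do not involve the extensions between the composition factors of $X$. Accordingly, we first construct the functor on $\sA'$ and then extend it.

\subsection{The composition factors}

\begin{prop}\label{p3}
Under the hypotheses of Theorem \ref{t4}, there is an exact $\otimes$-functor $\Phi:\sA'\to\sD(t_1,\dots,t_r)$ such that $\Phi(Y)$ is linear.
\end{prop}

\begin{proof}
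Write $Y=Y_s\oplus M$. The object $M$ is Schur-free. It is the sum of an object and its dual, so it carries a nondegenerate symmetric form. Let $F=(M\otimes M)_s$. This is a subalgebra of the internal endomorphism algebra of $M$. It is stable under transposition and carries the trace $\tau:F\to\un$. We extend the scalars of $\omega|_{\sA'_s}$ to an algebraic closure $\bar K$ of $K$. Then $R=\omega(F)$ is a finite-dimensional superalgebra, with an anti-involution $*$ and a $*$-invariant even supertrace $\tau$. There are four steps.

1) \emph{The invariants of $M$.} We have $P(1)=0$, and $P(n)=0$ for $n\ge3$ by (i) and Corollary \ref{c2} b). In Theorem \ref{t3}, the perfect matchings $\pi$ have the largest weight among those with $W_\pi\ne0$, and all other pieces are Schur-free. Hence
\begin{equation}\label{eq6}
(M^{\otimes n})_s=\bigoplus_{\pi}\bigotimes_{B\in\pi}F,
\end{equation}
where $\pi$ runs through the perfect matchings of $\{1,\dots,n\}$.

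2) \emph{The trace vanishes on the radical of $R$.} By (iii), the parity operator of $R$ comes from an automorphism of the object $F$. So the ordinary trace form of $R$, taken without signs, comes from a morphism $F\to F^\vee$. Its kernel $\mathfrak r$ is a nilpotent ideal of $F$, and $\omega(\mathfrak r)$ is the radical of $R$. The $\mathfrak r^iM$ form a finite filtration of $M$, and $\mathfrak r$ maps each step into the next. Therefore $\tau$ vanishes on $\mathfrak r$.

3) \emph{A model for $M$.} An even supertrace on a semi-simple superalgebra over $\bar K$ is a linear combination of supercharacters. By 2), we can therefore write
\[\tau/2=\sum_{i=1}^rt_i\operatorname{str}_{U_i},\]
where the $U_i$ are finite-dimensional $R$-modules and $U_1=R$. By repeating modules, we can arrange that no $t_i$ is an integer. In $\sD=\sD(t_1,\dots,t_r)$, put
\[V'=\bigoplus_iV_i\otimes U_i,\qquad V=V'\oplus V'^\vee.\]
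Let $a\in R$ act on $V'^\vee$ by the transpose of $a^*$. Then $V$ is linear and Schur-free, and has a nondegenerate symmetric form. The action of $R$ on $V$ is faithful, transposition induces $*$ on $R$, and the trace induces $\tau$.

4) \emph{The functor.} Let $\sC\subseteq\sA'$ be the full subcategory of direct sums of objects $N\otimes M^{\otimes n}$, with $N\in\sA'_s$. Set $\Phi(N\otimes M^{\otimes n})=\omega(N)\otimes V^{\otimes n}$. By rigidity, it suffices to define $\Phi$ on morphisms with source $\un$. We use \eqref{eq6}, the functor $\omega$ and the morphism $R\otimes\un\to V\otimes V$:
\[\Hom(\un,N\otimes M^{\otimes n})\to\Big(\omega(N)\otimes\bigoplus_\pi\bigotimes_{B\in\pi}R\Big)_{\rm even}\to\Hom(\un,\omega(N)\otimes V^{\otimes n}).\]
These maps commute with tensor products and permutations. They also commute with the contraction of two factors $M$. Indeed, on both sides this contraction is given by $\tau$ if the two factors lie in the same block, and by the product and the involution of $R$ otherwise. So $\Phi:\sC\to\sD$ is a $\otimes$-functor.

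The first map above is injective because $\omega$ is faithful. The second is injective by Theorem \ref{t3}, applied to the Schur-free object $V$ of $\sD$. Thus $\Phi$ is faithful.

By (ii), $\sC$ is a full rigid $\otimes$-subcategory of $\sA'$ of which every object of $\sA'$ is a quotient. In this situation $\sA'$ is the abelian envelope of $\sC$: every faithful $\otimes$-functor from $\sC$ to a connected rigid abelian $\otimes$-category extends to an exact $\otimes$-functor on $\sA'$ \cite[Th. 2.2.1]{CEOP}. This concludes the proof.
\end{proof}

\subsection{Extensions} The last step imitates the construction of a Levi subgroup.

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\sD_0\subseteq\sD$ be the full subcategory of direct summands of objects of $\Phi(\sA')$. The right adjoint $\Phi_*:\Ind\sD_0\to\Ind\sA'$ is faithful and commutes with filtered colimits. It is exact because $\sD_0$ is semi-simple, and it satisfies the projection formula by rigidity. So it identifies $\Ind\sD_0$ with the $\otimes$-category of modules in $\Ind\sA'$ over $A_0=\Phi_*\un$.

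Call a commutative $A_0$-algebra $A$ in $\Ind\sA$ \emph{good} if $A\otimes_{A_0}-$ is fully faithful on $\sD_0$ and sends simple objects to simple $A$-modules. We then view $\sD_0$ as a category of $A$-modules, closed under subquotients. The algebra $A_0$ is good. We claim:

\begin{quote}
If $A$ is good and $0\to A\xrightarrow{e}E\to N\to0$ is an exact sequence of $A$-modules, with $N$ simple in $\sD_0$, then this sequence splits over a good flat $A$-algebra $A'$.
\end{quote}

We may assume that the sequence does not split. Let $A'=\Sym_A(E)/(e-1)$. The sequence splits over $A'$. As $N$ is dualisable, $A'$ has an increasing exhaustive filtration $(A'_d)$ with graded pieces $\Sym^dN$, and $A'_1=E$. In particular, $A'$ is flat.

Contraction with $N^\vee$ is a derivation, and gives morphisms $N^\vee\otimes_AA'_d\to A'_{d-1}$. For $d\ge1$, the induced morphism $\Sym^dN\to N\otimes\Sym^{d-1}N$ is a monomorphism, since we are in characteristic $0$. Suppose that a submodule $D\in\sD_0$ of $A'_d$ is not contained in $A'_{d-1}$, with $d\ge2$. Then the image of $N^\vee\otimes_AD$ has the same property for $d-1$. For $d=1$, such a submodule would split $E$. So every submodule of $A'$ which belongs to $\sD_0$ is contained in $A$. By duality,
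\[\Hom_A(D,A'\otimes_AD')=\Hom_A(D,D')\quad\text{for }D,D'\in\sD_0.\]
This is the required full faithfulness. Let now $D'$ be simple. By the filtration, every nonzero $A'$-submodule of $A'\otimes_AD'$ contains a simple object of $\sD_0$. By the last formula this object is $D'$, so the submodule is everything. Thus $A'$ is good, and the claim is proven.

The module $A_0\otimes X$ has a finite filtration with quotients in $\sD_0$. Over a good algebra, an extension of $D$ by $D'$ amounts to an extension of $D\otimes D'^\vee$ by the unit, hence to finitely many sequences as in the claim. Applying the claim finitely many times, we obtain a good algebra $A$ such that $A\otimes X\in\sD_0$. Since $X$ generates $\sA$, the exact $\otimes$-functor $A\otimes-$ takes all its values in $\sD_0$. The composition factors of $A\otimes X$ are among those of $\Phi(Y)$, so it is linear.

Finally, an exact $\otimes$-functor between connected categories is faithful, so it does not decrease lengths. For a linear object $V$, the description of $\Rep(\GL_t)$ by walled Brauer diagrams \cite[\S 10]{D2} gives $\dim\End(V^{\otimes n})\le c_1^nn!$, and shows that $V^{\otimes n}$ has at most $c_1^n$ distinct simple summands, for some $c_1$. The last assertion follows by the Cauchy--Schwarz inequality.
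\end{proof}

\end{document}
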